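# A short proof of the maxiset theorem for the hard tree procedure

Claude

*Autonomous unpublished manuscript*

**Abstract:** We consider the hard tree wavelet procedure in the white noise model. Autin (2008) showed that its maxiset is the intersection of a Besov space with a tree version of a weak Besov space. We give a short, self-contained proof of this theorem under the same assumptions. Both inclusions come from one deterministic inequality for the loss, and the only probabilistic computation is a moment of a single Gaussian variable. As a by-product, we show that this maxiset strictly contains that of hard thresholding.

**AMS 2000 subject classifications:** 62G05, 62G07.
**Keywords and phrases:** Besov spaces, maxiset, thresholding methods, tree structure, white noise model.

## 1. Introduction

One way to assess a nonparametric procedure $\hat f$ is to fix a rate $(r_\epsilon)_\epsilon$, where $\epsilon$ is the noise level, and to describe all the functions that are estimated at this rate. They form the maxiset

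$$MS(\hat f,(r_\epsilon)_\epsilon)=\Big\{f\in\mathbb L_2:\ \sup_\epsilon r_\epsilon^{-1}\,\mathbb E\|\hat f-f\|_2^2<\infty\Big\}.$$

Identifying it with a given space requires a lower bound and an upper bound on the risk.

Cohen, DeVore, Kerkyacharian and Picard [7] and Kerkyacharian and Picard [9] described the maxisets of thresholding rules by means of weak Besov spaces. Autin [1] studied the hard tree rule, which keeps the large empirical coefficients together with their ancestors, and his main theorem [1, Theorem 5.2] identifies its maxiset. Autin, Freyermuth and von Sachs [2, 3] later placed this rule within wider families. As far as we know, these extensions retain the term-by-term treatment of the risk of [1], and our detailed comparison is with that paper.

The proof in [1] treats the two inclusions separately. The first needs its own decomposition and a union bound over subtrees. The second splits the risk into a tail and four further terms. These require two more union bounds, the Cauchy–Schwarz inequality, and a counting estimate proved by dyadic slicing, with a different cut-off level for each slice. Our aim is to dispense with these decompositions.

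Firstly, we merge the two spaces of the theorem into a single condition on one monotone function $b(\lambda)$, the squared error of a noise-free tree approximation. The Besov tail then needs no separate treatment.

Secondly, we bound the loss from both sides in terms of $b$, for every realization of the noise. This gives both inclusions at once. No maximum over a subtree has to be estimated, because taking ancestors preserves inclusions between sets.

Thirdly, we count the nodes of the noise-free tree by an elementary integral identity, without slicing.

Several ingredients have precedents. The smallest tree containing the large coefficients is the approximation tool of Cohen, Dahmen, Daubechies and DeVore [6]. Binev et al. [5] compare an empirical tree with deterministic trees at two thresholds, and arguing deterministically when the noise is uniformly small goes back at least to Donoho [8]. Autin, Le Pennec, Loubes and Rivoirard [4] describe maxisets of model selection rules through one deterministic quantity. Counting a tree through its deepest nodes already appears in the proof of [1, Proposition 5.2], and our count is a tree analogue of [9, Lemma 2.2]. Our proof invokes none of these results.

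Sections 2 and 3 fix the setting and recall the procedure. Section 4 states the theorem and the three propositions behind it, and Section 5 compares the procedure with hard thresholding. After a brief conclusion in Section 6, all proofs are given in the Appendix.

## 2. Model and definitions

### 2.1. Model

The setting is that of [1]. We observe

$$X_\epsilon(dt)=f(t)\,dt+\epsilon W(dt),\qquad t\in[0,1[,$$

where $f\in\mathbb L_2([0,1[)$, $0<\epsilon<\frac12$ and $W$ is a standard Brownian motion.

Let $\{\psi_{jk}:j\ge-1,\ k\in\mathcal K^{(j)}\}$ be an orthonormal wavelet basis with $N$ vanishing moments, whose mother wavelet is supported on $[0,l[$ with $l=2N-1$. There is a constant $c_\psi$ such that $|\mathcal K^{(j)}|\le c_\psi2^j$ for every $j$. If $\beta_{jk}$ are the coefficients of $f$, the data are

$$y_{jk}=X_\epsilon(\psi_{jk})=\beta_{jk}+\xi_{jk},\qquad \xi_{jk}\sim\mathcal N(0,\epsilon^2).$$

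### 2.2. Definitions

A *node* is an index $I=(j,k)$ of the basis with level $j(I)=j\ge0$. Sums over $I$ run over nodes, so they exclude the level $-1$.

The two halves of the support $[k2^{-j},(k+l)2^{-j}[$ of $\psi_{jk}$ are the supports attached to $(j+1,2k)$ and $(j+1,2k+l)$. We call $J$ a *descendant* of $I$, and $I$ an *ancestor* of $J$, if $J$ is obtained from $I$ by zero or more such halvings. Since $l$ is odd, the parity of $k'$ determines the parent of $(j+1,k')$. A node therefore has at most one ancestor on each level.

Fix $\eta\ge1$. For $\lambda>0$, put

$$j_\lambda=\min\{j\ge0:\ 2^{-j}\le\lambda^{2\eta}\},\qquad \Delta(\lambda)=\{I:\ j(I)<j_\lambda\}.$$

The set $\Delta(\lambda)$ is finite, shrinks as $\lambda$ grows, and is empty for $\lambda\ge1$. The tree $\mathcal T_I^{(\eta)}(\lambda)$ of [1] consists of the descendants of $I$ that lie in $\Delta(\lambda)$.

**Definition 2.1.** *For a set $A$ of nodes, $\overline A$ is the set of all ancestors of elements of $A$.*

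The map $A\mapsto\overline A$ preserves inclusions, and

$$A\subseteq\Delta(\lambda)\quad\Longrightarrow\quad A\subseteq\overline A\subseteq\Delta(\lambda)\ \text{ and }\ |\overline A|\le j_\lambda|A|.\tag{2.1}$$

**Definition 2.2.** *Let $0<u<N$ and $0<r<2$. The function $f$ belongs to the Besov space $\mathcal B^u_{2,\infty}$ if*

$$\sup_{i\ge0}\ 2^{2iu}\sum_{j(I)\ge i}\beta_I^2<\infty.\tag{2.2}$$

*It belongs to $W^T_{r,\eta}$ if*

$$\sup_{\lambda>0}\ \lambda^{r-2}\sum_{I\in\Delta(\lambda)}\beta_I^2\,\mathbf 1\big\{\forall J\in\mathcal T_I^{(\eta)}(\lambda),\ |\beta_J|\le\lambda/2\big\}<\infty.\tag{2.3}$$

## 3. The procedure and its noise-free counterpart

### 3.1. The hard tree procedure

For $m>0$, let $\lambda_\epsilon=m\epsilon\sqrt{\log(1/\epsilon)}$ and

$$\hat A=\{I\in\Delta(\lambda_\epsilon):\ |y_I|>\lambda_\epsilon\},\qquad \hat S=\overline{\hat A}.$$

The hard tree estimator [1, Sections 3.1 and 3.2] is

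$$\tilde f_T=\sum_{k\in\mathcal K^{(-1)}}y_{-1k}\psi_{-1k}+\sum_{I\in\hat S}y_I\psi_I.$$

By Parseval's identity,

$$\|\tilde f_T-f\|_2^2=\sum_{k\in\mathcal K^{(-1)}}\xi_{-1k}^2+L,\qquad\text{where}\quad L=\sum_{I\notin\hat S}\beta_I^2+\sum_{I\in\hat S}\xi_I^2.\tag{3.1}$$

### 3.2. The noise-free tree

**Definition 3.1.** *For $\lambda>0$, let*

$$A(\lambda)=\{I\in\Delta(\lambda):\ |\beta_I|>\lambda/2\},\qquad S(\lambda)=\overline{A(\lambda)},\qquad b(\lambda)=\sum_{I\notin S(\lambda)}\beta_I^2.$$

The last sum runs over all levels, including those beyond $j_\lambda$. As $\lambda$ grows, $A(\lambda)$ and $S(\lambda)$ shrink, so $b$ is nondecreasing. It is constant on $[1,\infty[$.

## 4. Maxiset result

### 4.1. Statement of the theorem

**Theorem 4.1** (Autin [1, Theorem 5.2]). *Let $0<s<N$, $\eta\ge1$ and $m\ge4\sqrt{3\eta}$. Then*

$$\sup_{0<\epsilon<\frac12}\lambda_\epsilon^{-\frac{4s}{1+2s}}\,\mathbb E\|\tilde f_T-f\|_2^2<\infty\iff f\in\mathcal B_{2,\infty}^{\frac{s}{\eta(1+2s)}}\cap W^T_{\frac2{1+2s},\eta}.$$

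From now on we write

$$r=\frac2{1+2s},\qquad u=\frac{s}{\eta(1+2s)},\qquad\text{so that}\qquad 2-r=\frac{4s}{1+2s}=4\eta u.$$

### 4.2. Three deterministic propositions

The first proposition rewrites the right-hand side of the theorem.

**Proposition 4.1.** *The function $f$ belongs to $\mathcal B^u_{2,\infty}\cap W^T_{r,\eta}$ if and only if*

$$[f]_r:=\sup_{\lambda>0}\lambda^{r-2}b(\lambda)<\infty.$$

The second compares the loss with $b$.

**Proposition 4.2.** *Let $\lambda=\lambda_\epsilon$, $n=|\Delta(\lambda)|$ and*

$$R=9n\sum_{I\in\Delta(\lambda)}\xi_I^2\,\mathbf 1\{|\xi_I|>\lambda/2\}.$$

*For every realization of the noise,*

$$b(\lambda)-R\ \le\ L\ \le\ b(3\lambda)+\sum_{I\in S(\lambda)}\xi_I^2+R.$$

The third shows that $b$ also controls the size of the tree.

**Proposition 4.3.** *For every $\lambda>0$,*

$$|S(\lambda)|\le8j_\lambda\int_\lambda^\infty b(\mu)\,\frac{d\mu}{\mu^3}.$$

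## 5. On the comparison with hard thresholding

This section plays no part in the proof of Theorem 4.1. The weak Besov space $W_r$ is defined by the condition

$$\sup_{\lambda>0}\lambda^{r-2}\sum_I\beta_I^2\,\mathbf 1\{|\beta_I|\le\lambda\}<\infty.$$

Hard thresholding is the procedure obtained by replacing $\hat S$ with $\hat A$. For $m\ge4\sqrt{2\eta}$, its maxiset at the rate $\lambda_\epsilon^{2-r}$ is $\mathcal B^u_{2,\infty}\cap W_r$. This result is due to Kerkyacharian and Picard [9] and is stated in this form in [1, Theorem 5.1].

Section 6.1 of [1] asks whether the inclusion between the two maxisets is strict. Proposition 4.1 makes an example easy to check.

**Proposition 5.1.** *For every $0<s<N$ and $\eta\ge1$,*

$$\mathcal B^u_{2,\infty}\cap W_r\ \subsetneq\ \mathcal B^u_{2,\infty}\cap W^T_{r,\eta}.$$

## 6. Conclusion

The risk of the hard tree procedure is governed by the single function $b$. Inequality (7.2) below expresses this for every $f\in\mathbb L_2$ and every noise level, and Theorem 4.1 follows by inserting a power of $\lambda$. The argument is uniform on balls of the maxiset, and it does not use the independence of the $\xi_I$.

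## 7. Appendix

### 7.1. Proofs of Propositions 4.1–4.3

*Proof of Proposition 4.1.* A node $I\in\Delta(\lambda)$ lies outside $S(\lambda)$ exactly when $|\beta_J|\le\lambda/2$ for all $J\in\mathcal T_I^{(\eta)}(\lambda)$. Hence $b(\lambda)$ is the sum appearing in (2.3) plus the tail $\sum_{j(I)\ge j_\lambda}\beta_I^2$.

Moreover $\lambda^{r-2}\le2^{2uj_\lambda}$, with equality at $\lambda=2^{-i/(2\eta)}$, where $j_\lambda=i$. So the supremum of $\lambda^{r-2}$ times the tail equals the supremum in (2.2). Both parts of $b$ are nonnegative, and the claim follows. $\square$

*Proof of Proposition 4.2.* Let $M=\max_{I\in\Delta(\lambda)}|\xi_I|$, with $M=0$ if $\Delta(\lambda)$ is empty.

If $M\le\lambda/2$, the triangle inequality gives $A(3\lambda)\subseteq\hat A\subseteq A(\lambda)$. Taking ancestors,

$$S(3\lambda)\subseteq\hat S\subseteq S(\lambda),$$

and both inequalities follow from the definition of $L$.

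If $M>\lambda/2$, then $R\ge9nM^2$. A node outside $\Delta(\lambda)$ contributes $\beta_I^2$ to both $L$ and $b(\lambda)$. A node of $\Delta(\lambda)$ contributes at most $\lambda^2/4\le M^2$ to $b(\lambda)$. It contributes at most $(\lambda+M)^2\le9M^2$ to $L$, because $I\notin\hat S$ forces $|y_I|\le\lambda$. Thus $|L-b(\lambda)|\le9nM^2\le R$, and we conclude with $b(\lambda)\le b(3\lambda)$. $\square$

*Proof of Proposition 4.3.* Let $D$ be the set of nodes of $A(\lambda)$ that have no other descendant in $A(\lambda)$. Since $A(\lambda)$ is finite, $S(\lambda)=\overline D$, so $|S(\lambda)|\le j_\lambda|D|$ by (2.1).

Let $I\in D$ and $\mu\ge2|\beta_I|$. Then $\mu>\lambda$ and $A(\mu)\subseteq A(\lambda)\setminus\{I\}$. This set contains no descendant of $I$, so $I\notin S(\mu)$. Therefore

$$1=8\int_{2|\beta_I|}^\infty\beta_I^2\,\frac{d\mu}{\mu^3}\le8\int_\lambda^\infty\beta_I^2\,\mathbf 1\{I\notin S(\mu)\}\,\frac{d\mu}{\mu^3}.$$

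Summing over $I\in D$ gives $|D|\le8\int_\lambda^\infty b(\mu)\mu^{-3}\,d\mu$. $\square$

### 7.2. Proof of Theorem 4.1

Write $\lambda=\lambda_\epsilon$. Since $m^2\ge48\eta$ and $\epsilon<\frac12$, we have $\lambda\ge\epsilon$, and so $2^{j_\lambda}\le2\epsilon^{-2\eta}\le\epsilon^{-3\eta}$. Using $\log2>\frac12$, we get

$$n\le2c_\psi\epsilon^{-2\eta},\qquad 8j_\lambda\epsilon^2\le48\eta\,\epsilon^2\log(1/\epsilon)\le\lambda^2.\tag{7.1}$$

Let $Z\sim\mathcal N(0,1)$ and $t=\lambda/(2\epsilon)$. Then $t^2\ge12\eta\log(1/\epsilon)$, that is, $e^{-t^2/3}\le\epsilon^{4\eta}$. As $\mathbb E[Z^2e^{Z^2/3}]=3\sqrt3$,

$$\mathbb ER=9n^2\epsilon^2\,\mathbb E\big[Z^2\mathbf 1\{|Z|>t\}\big]\le9n^2\epsilon^2e^{-t^2/3}\,\mathbb E\big[Z^2e^{Z^2/3}\big]\le108\sqrt3\,c_\psi^2\,\epsilon^2.$$

Now take expectations in (3.1) and in Proposition 4.2. The level $-1$ contributes at most $c_\psi\epsilon^2$. The set $S(\lambda)$ is deterministic, so the sum over it contributes $\epsilon^2|S(\lambda)|$, which we bound by Proposition 4.3 and (7.1). With $C=108\sqrt3\,c_\psi^2+c_\psi$, we obtain

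$$b(\lambda)-C\epsilon^2\ \le\ \mathbb E\|\tilde f_T-f\|_2^2\ \le\ b(3\lambda)+\lambda^2\int_\lambda^\infty b(\mu)\,\frac{d\mu}{\mu^3}+C\epsilon^2.\tag{7.2}$$

Let $\rho$ be the supremum in Theorem 4.1, and note that $\epsilon^2\le\epsilon^{2-r}\le\lambda_\epsilon^{2-r}$.

*STEP 1:* The left inequality in (7.2) gives $b(\lambda_\epsilon)\le(\rho+C)\lambda_\epsilon^{2-r}$. The map $\epsilon\mapsto\lambda_\epsilon$ is continuous, tends to $0$ at $0$, and tends to $\frac m2\sqrt{\log2}>1$ at $\frac12$. It therefore takes every value in $]0,1]$. Since $b$ is constant on $[1,\infty[$,

$$[f]_r\le\rho+C.$$

*STEP 2:* Inserting $b(\mu)\le[f]_r\,\mu^{2-r}$ in the right inequality of (7.2) gives

$$\rho\le\Big(9+\frac1r\Big)[f]_r+C.$$

Thus $\rho$ is finite if and only if $[f]_r$ is finite, and Proposition 4.1 completes the proof. $\square$

### 7.3. Proof of Proposition 5.1

The inclusion holds because the indicator in (2.3) vanishes unless $|\beta_I|\le\lambda/2$. We construct a function showing that it is strict.

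For each sufficiently large integer $q$, put $a=2^q$ and $\mu_q=2^{-a/r}$. Choose $2^{a-1}$ nodes of level $a$ whose supports lie in $[0,1[$. From each of them, follow the left halves down to level $a+q$. This gives disjoint chains of $q+1$ nodes, whose union we call block $q$. Different blocks occupy different levels.

In each chain, give the deepest node the coefficient $\mu_q$ and the other $q$ nodes the coefficient $\mu_q/\sqrt q$. Set all remaining coefficients to zero. The squared coefficients of block $q$ sum to $2^a\mu_q^2=\mu_q^{2-r}$, so this defines a function $f\in\mathbb L_2$.

Since $r<2$, we have $a+q<2a/r\le j_{\mu_q}$ for large $q$. The deepest nodes of block $q$ thus belong to $A(\mu_q)$, and the whole block lies in $S(\lambda)$ whenever $\lambda\le\mu_q$. As $\mu_{q+1}\le\mu_q/2$,

$$b(\lambda)\le\sum_{q:\ \mu_q<\lambda}\mu_q^{2-r}\le\frac{\lambda^{2-r}}{1-2^{r-2}}.$$

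By Proposition 4.1, $f\in\mathcal B^u_{2,\infty}\cap W^T_{r,\eta}$. On the other hand, for $\lambda=\mu_q/\sqrt q$,

$$\lambda^{r-2}\sum_I\beta_I^2\,\mathbf 1\{|\beta_I|\le\lambda\}\ge\tfrac12\lambda^{r-2}\mu_q^{2-r}=\tfrac12\,q^{1-r/2}.$$

This is unbounded in $q$, so $f\notin W_r$. $\square$
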